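\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\allowdisplaybreaks

\title[Bounding perfect powers by hand]{Bounding perfect powers in elliptic divisibility sequences by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11D41, 11F80}
\keywords{Elliptic divisibility sequence, $\Q$-curve, Theta series}

\begin{document}

\begin{abstract}
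Dahmen and van Langen bounded the prime exponents of perfect powers in nine elliptic divisibility sequences on curves $y^2=x^3+Dx$, using machine computations with newforms of level up to $73984$. We prove all nine bounds by hand and improve four of them. In the two hardest cases, the projective Galois representation of a Frey $\Q$-curve maps the decomposition group at $2$ onto a Klein four-group. This gives irreducibility at once, and it constrains the associated newform so strongly that the newform need not be computed.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a rational point of infinite order on an elliptic curve with an integral Weierstrass equation. The denominator of $x(mP)$ is the square of a positive integer $B_m$, and $(B_m)_{m\ge1}$ is called the elliptic divisibility sequence generated by $P$. For a fixed $l>1$ it contains only finitely many $l$-th powers~\cite{ERS}. Bounds for the prime exponent $l$ have been obtained through the modular method, under various hypotheses, by Reynolds~\cite{Reynolds}, Alfaraj~\cite{Alfaraj}, and Nowroozi and Siksek~\cite{NS}.

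Dahmen and van Langen~\cite{DvL} found explicit bounds for nine sequences on the curves
\[
E_D: y^2=x^3+Dx,\qquad D\in\{125,-17,3,-2\}.
\]
They state two theorems, for $D=125$ and $D=-17$, and tabulate six further cases. Our aim is a simpler proof of all these results. The two theorems are contained in Theorems~\ref{thm:125} and~\ref{thm:17}, and the other cases are proved in Subsection~\ref{sec:further}. Table~\ref{tab:results} compares the ranges of exponents.

The proof in~\cite{DvL} computes splitting maps, twists and conductors of Frey $\Q$-curves. It obtains irreducibility from rational points on modular curves and $S$-integral points on $E_D$. It then computes and eliminates newforms of level as large as $2^8\cdot17^2$. We replace these steps by a local calculation with one quartic polynomial over $\Q_2$ (Proposition~\ref{prop:two}) and two short arguments with modular forms on $\Gamma_0(5)$ and $\Gamma_0(34)$.

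Like~\cite{DvL}, we rely on Serre's modularity conjecture. We also use Tate's lifting theorem, the standard local theory of newforms and, for even indices, Fermat's Last Theorem with a power of $2$ as coefficient. No result of~\cite{DvL} is used, and no machine computation is needed. Three of the further examples use a few entries of Cremona's printed tables.

Throughout, $l$ is an odd prime, and $G_r\supset I_r$ are decomposition and inertia groups at a prime $r$. We write $e(x)=e^{2\pi ix}$ and $q=e(\tau)$.

\section{A descent and a $\Q$-curve}

Let $D$ be one of the four values above and let $T=(0,0)$. For a non-torsion point $R=(A/B^2,C/B^3)\in E_D(\Q)$ in lowest terms with $B>0$, let $a=\pm\gcd(A,D)$ have the sign of $A$, and put $\hat a=D/a$. Then $(C/a)^2$ is the product of the coprime positive integers $A/a$ and $a(A/a)^2+\hat aB^4$. So there are positive integers $z,w$ with
\begin{equation}\label{eq:descent}
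x(R)=\frac{az^2}{B^2},\qquad w^2=u+v,\qquad\text{where } u=az^4,\quad v=\hat aB^4.
\end{equation}
For $D=125$, valuations at $5$ exclude $a=5,25$. Hence $\gcd(a,\hat a)=1$ for every $D$, and $u,v,w$ are pairwise coprime. We write $a_R,z_R,B_R$ when the point matters. Since $x(R+T)=D/x(R)$, adding $T$ interchanges $(a,z)$ and $(\hat a,B)$.

Two standard facts will be used. First, $R\mapsto x(R)$ induces a homomorphism to $\Q^*/\Q^{*2}$; for our $D$, its value determines $a_R$. Second, the formal group gives
\begin{equation}\label{eq:val}
\ord_rB_{mR}=\ord_rB_R+\ord_rm\qquad\text{for all primes } r\mid B_R;
\end{equation}
see~\cite[Lemma 2.1]{Reynolds}.

\begin{proposition}\label{prop:multiples}
We have $B_{2R}=2zwB$ if $w$ is odd, and $B_{2R}=zwB$ if $w$ is even. For odd $m$ we have $a_{mR}=a_R$, and both $z_{mR}/z_R$ and $B_{mR}/B_R$ are odd integers.
\end{proposition}

\begin{proof}
The duplication formula reads $x(2R)=\bigl((u-v)/(2zwB)\bigr)^2$. No odd prime cancels. The number $u-v=w^2-2v$ is odd if $w$ is odd, and twice an odd number otherwise. This proves the first claim, and shows that $B_{2R}$ is even. So for odd $m$, the point $mR$ reduces to the origin modulo $2$ only if $R$ does. The claim about $B$ now follows from~\eqref{eq:val}, and the claim about $z$ by passing to $R+T$. The claim about $a$ follows from the homomorphism.
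\end{proof}

Now let $p\in\{5,17\}$ and $l\ge5$ with $l\ne p$. We call a triple $(a,z,w)$ of nonzero integers \emph{admissible} if $\gcd(az,w)=1$, the number $w^2-az^4$ is an $l$-th power, and
\[
p=5,\quad a\in\{5,125\},\quad \ord_2w=1,\qquad\text{or}\qquad p=17,\quad a=-17,\quad 8\mid w.
\]
To such a triple we attach the curve
\[
E: Y^2=X^3+4zX^2+2\left(z^2+w/\sqrt a\right)X
\]
over $K=\Q(\sqrt a)$. It is a twist of the Frey curve used in~\cite{Ellenberg,DU,DvL}. Its discriminant is $2^9(z^2+w/\sqrt a)^2(z^2-w/\sqrt a)$, and the two factors in brackets are coprime outside $2p$. So outside $2p$ the curve is semistable, its bad primes are those dividing $w^2-az^4$, and the valuations of its minimal discriminant are multiples of $l$.

Dividing the conjugate curve by $(0,0)$ gives a $2$-isogeny $\mu$ onto $E$, defined over $K(\sqrt{-2})$. For $\sigma\in G_\Q$, let $\phi_\sigma$ act on $E(\overline\Q)$ as $\sigma$ if $\sigma$ fixes $K$, and as $\mu\circ\sigma$ otherwise. Then $\phi_\sigma\phi_{\sigma'}$ is $\phi_{\sigma\sigma'}$ multiplied by $\pm1$ or $\pm2$, and this scalar cocycle factors through $\Gal(K(\sqrt{-2})/\Q)$. As in~\cite{ES}, the action on $E[l]$ therefore defines a homomorphism
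\[
\tilde\rho_l: G_\Q\to\PGL_2(\F_l).
\]

\begin{proposition}\label{prop:two}
The kernel of $\tilde\rho_l|_{G_2}$ has fixed field
\[
L=\Q_2(\sqrt2,\sqrt5)\ \text{ if } p=5,\qquad L=\Q_2(\sqrt{-2},\sqrt3)\ \text{ if } p=17.
\]
\end{proposition}

\begin{proof}
Put $t=w/(z^2\sqrt a)$ and $b=2(1+t)$. Twisting by $z$ does not change $\tilde\rho_l$, so we may use the model $Y^2=X^3+4X^2+bX$. Its $j$-invariant $64(5-3t)^3(1+t)^{-2}(1-t)^{-1}$ has positive valuation above $2$. Hence it acquires good supersingular reduction $\tilde E$ there.

Suppose $\sigma\in G_2$ induces a non-negative integral power of Frobenius; such elements are dense. Then $\phi_\sigma$ acts on the torsion of odd order as an endomorphism of $\tilde E$ of $2$-power degree. By supersingularity, this is a power of $2$ times an endomorphism of degree at most $2$. The discriminant of the latter lies between $-8$ and $0$, and it is divisible by $l^2$ if the action on $\tilde E[l]$ is scalar. So the action is scalar exactly when the endomorphism is an integer. This holds for every odd prime in place of $l$, so it suffices to treat $\tilde\rho_3$.

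The group $\PGL_2(\F_3)$ permutes faithfully the four subgroups of order $3$, which correspond to the roots of $3X^4+16X^3+6bX^2-b^2$. The isogeny to the conjugate curve sends $X$ to $X'=-\frac12(X+4+b/X)$, and on $3$-torsion $\mu$ sends $X'$ back to $X$. Hence the symmetric expression
\[
y=-\tfrac32(X+X'+2)=\tfrac34(b/X-X)
\]
turns the action of $\phi_\sigma$ into that of $\sigma$. Using $X^2=b-\frac43yX$, the equation for $X$ becomes $6(3-y)X=2y^2-9b$. As $b\ne2$, it follows that $y$ determines $X$. Eliminating $X$ gives
\[
y^4-4y^3+c=0,\qquad c=27(1-t^2).
\]
The field we want is thus the splitting field of this quartic. By Euler's resolvent, it is generated by the numbers $\sqrt{2h}$, where $h$ runs through the roots of
\[
(h-2)^3-ch.
\]
This cubic has discriminant $-108c^2t^2\in-3a\,\Q^{*2}$ and reduces to $h(h+1)^2$ modulo $2$. Its roots have sum $6$ and product $8$. So one root lies in $8\Z_2$, the other roots $h_1,h_2$ are units, and the splitting field is $\Q_2(\sqrt{2h_1},\sqrt{2h_2})$.

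If $p=5$, then $-3a$ is a square in $\Q_2$, so $h_1,h_2\in\Z_2$. Modulo $32$ we have $t^2\equiv20$ and $c\equiv-1$, and the cubic becomes $(h-1)(h^2-5h+8)$. So each $h_j$ is $1$ or $5$ modulo $8$. Both classes occur because $h_1+h_2\equiv6\pmod 8$.

If $p=17$, then $h_1,h_2$ generate $\Q_2(\sqrt{51})=\Q_2(\sqrt3)$. They satisfy $(h+1)^2(h-8)=-27t^2h$ with $8\mid t$. So $-h_j\equiv1\pmod8$, and $-h_j$ is a square in $\Q_2(\sqrt3)$.
\end{proof}

\section{Modularity results}

We keep $p$, $l$ and an admissible triple. Put $n=6$ if $p=5$ and $n=7$ if $p=17$. Fix a prime $\lambda\mid l$ of $\overline\Q$, and let $\chi$ be the quartic character modulo $p$ with $\chi(3)=i$.

\begin{theorem}\label{thm:modular}
There is a newform $f=\sum a_kq^k$ of weight $2$, level $2^np$ and character $\varepsilon=\varepsilon_2\chi$, where $\varepsilon_2$ is a character modulo $8$ independent of the triple, with the following properties.
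\begin{enumerate}
\item If $r\nmid2p$ splits in $K$, then $a_r^2\equiv\varepsilon(r)\,t_r^2\pmod\lambda$. Here $t_r$ is the trace of Frobenius of $E$ at a prime above $r$ if the reduction is good, and $t_r=r+1$ otherwise.
\item The local component $\pi$ of $f$ at $2$ is supercuspidal, and $\pi\otimes\omega\cong\pi$ for every character $\omega$ of $\Gal(L/\Q_2)$. All twists of $\pi$ by characters modulo $8$ have conductor $2^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first lift each $\tilde\rho_l|_{G_r}$ to $\GL_2(\overline\F_l)$.

For $r\nmid2p$, the scalar cocycle on $G_r$ comes from $G_r/I_r\cong\hat\Z$, where it is a coboundary. So some lift agrees with $E[l]$ on $I_r$. By semistability and the valuation of the discriminant, this lift is unramified if $r\ne l$, and has Serre weight $2$ if $r=l$ \cite[\S2.8--2.9]{Serre87}.

Above $p$, the $j$-invariant of $E$ is integral and the discriminant has odd valuation. So the inertia group of $K$ acts on $E[l]$ through a cyclic subgroup of $\SL_2(\F_l)$ of order $4$, whose projective image has order $2$. As $p$ ramifies in $K$, the tame group $\tilde\rho_l(I_p)$ is cyclic of order $4$. Frobenius centralizes it because $p\equiv1\pmod4$. Hence $\tilde\rho_l(G_p)$ lies in a torus, and some lift restricts to $\chi\oplus1$ on $I_p$.

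At $2$ we take $\Ind\psi$, for a character $\psi$ of a quadratic extension $M$ of $\Q_2$. Let $\psi'$ denote the Galois conjugate of $\psi$.
\begin{itemize}
\item For $p=5$, let $M=\Q_2(\sqrt2)$. The units modulo $2\sqrt2$ form a cyclic group of order $4$, with $(1+\sqrt2)^2\equiv-1$. Let $\psi$ be a faithful character of this group, extended by $\psi(\sqrt2)=1$. It has conductor exponent $3$, and $\psi/\psi'$ is the unramified quadratic character.
\item For $p=17$, let $M=\Q_2(\sqrt{-2})$, and let $\psi$ be the quadratic character attached to the square root of $1+\sqrt{-2}$. It has conductor exponent $4$, and $\psi/\psi'$ cuts out $M(\sqrt3)$.
\end{itemize}
In both cases the projectivization of $\Ind\psi$ cuts out $L$. All embeddings of the Klein four-group in $\PGL_2(\overline\F_l)$ are conjugate, so $\Ind\psi$ is a lift by Proposition~\ref{prop:two}. It is irreducible. Its conductor is $2^n$, as $M$ has discriminant exponent $3$, and its determinant has conductor dividing $8$. Norms from $1+2\mathcal O_M$ lie in $1+8\Z_2$, so twisting by a character modulo $8$ preserves the conductor.

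Tate's theorem $H^2(G_\Q,\Q/\Z)=0$ \cite[\S6]{Serre77} gives a global lift $\rho:G_\Q\to\GL_2(\overline\F_l)$ of $\tilde\rho_l$. On each $G_r$ it differs from our local lift by a character. After a twist by a Dirichlet character, it agrees with our lifts on all inertia groups. It is irreducible because $\rho|_{G_2}$ is. For a complex conjugation $\sigma$, the map $\phi_\sigma$ reverses the orientation of $E(\C)$ and has scalar square, so it has trace $0$. Hence $\rho$ is odd.

By Khare and Wintenberger~\cite{KW}, an odd irreducible $\rho$ arises from a newform $f$ whose weight is the Serre weight of $\rho$ and whose level is its conductor away from $l$. These are $2$ and $2^np$. The character of $f$ has $2$-power order, so it can be read off from $\det\rho$.

For $r$ as in (1), $\rho|_{G_r}$ is the twist of $E[l]$ by an unramified character whose square is $\varepsilon$. This gives (1) for $r\ne l$. It also does so for $r=l$: by theorems of Deligne and Fontaine \cite[Theorems 2.5 and 2.6]{Edixhoven}, $a_l$ reduces to the Frobenius eigenvalue on the unramified quotient of $\rho|_{G_l}$, or to $0$ if there is none.

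For (2), the $\lambda$-adic representation of $f$ is irreducible on $G_2$, so its projective image on $G_2$ is finite. This image is an extension of the Klein four-group by an $l$-group. By the classification of finite subgroups of $\PGL_2$, it is dihedral of order $4l^j$. If $j>0$, some quadratic extension of $\Q_2$ has a character of order $l$ that is inverted by conjugation. But for $l\ge5$ such a character is unramified, hence fixed by conjugation. So $j=0$, and the projective image is $\Gal(L/\Q_2)$. Reduction modulo $\lambda$ preserves Swan conductors, so (2) follows from local-global compatibility~\cite{Carayol}.
\end{proof}

Self-twists make $\pi$ reducible on $\SL_2(\Q_2)$; see~\cite{LL}. We make this explicit for the series
\[
F_s(\tau)=\sum_{k\equiv s\ (\mathrm{mod}\ 8)}a_kq^{k/8},\qquad s\in(\Z/8\Z)^*.
\]
The matrices $U=\mat1101$ and $V=\mat10{-2}1$ generate $\Gamma_0(2)$. Let $\nu$ be the character of $\Gamma_0(2)$ by which $\eta(\tau)^3\eta(2\tau)^9$ transforms. The orders of this product at the two cusps give $\nu(U)=e(7/8)$ and $\nu(V)=e(5/8)$. Also $\nu$ is trivial on $\Gamma(16)$, since $\eta(8\tau)^3\eta(16\tau)^9$ has level $128$. Below, $d$ is the lower right entry of $\gamma$, and the slash operator has weight $2$.

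\begin{proposition}\label{prop:transform}
If $p=5$, there is a continuous representation $\Lambda$ of $\SL_2(\Z_2)$ with $\Lambda(U)=\diag(e(1/8),e(7/8))$ such that the column vector $\mathbf F=(F_1,F_7)$ satisfies
\[
\mathbf F|\gamma=\chi(d)\Lambda(\gamma)\mathbf F\qquad\text{for }\gamma\in\Gamma_0(5).
\]
If $p=17$, then $F_7|\gamma=\chi(d)\nu(\gamma)F_7$ for $\gamma\in\Gamma_0(34)$.
\end{proposition}

\begin{proof}
Fix the components of the adelic form of $f$ away from $2$. This gives a linear map $\xi\mapsto f_\xi$ from $\pi$ to classical cusp forms, with
\[
f_\xi|\gamma=\chi(d)f_{\pi(\gamma)^{-1}\xi}\qquad\text{for }\gamma\in\Gamma_0(p).
\]
Realize $\pi$ in its Kirillov model $C_c^\infty(\Q_2^*)$, where the new vector is the indicator function $\mathbf 1$ of $\Z_2^*$. Let $\xi_s$ be the indicator function of $s/8+\Z_2$. Then $\pi(U)^{-1}\xi_s=e(s/8)\xi_s$, and $\sum\xi_s=\pi(\diag(8,1))\mathbf 1$ corresponds to a multiple of $f(\tau/8)$. After scaling we therefore have $f_{\xi_s}=F_s$.

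If $\omega$ is quadratic and $\pi\otimes\omega$ has conductor $2^n$, then $\mat0{-1}{2^n}0$ sends $\omega\mathbf 1$ to a multiple of $\omega\omega_\pi\mathbf 1$, where $\omega_\pi$ is the central character \cite[37.3]{BH}. By Theorem~\ref{thm:modular}, this matrix preserves the span of the four $\omega\mathbf 1$ with $\omega$ a character modulo $8$. Conjugating by $\diag(8,1)$, we see that $W=\mat0{-1}{2^{n-6}}0$ preserves the span of the four $\xi_s$.

If $\pi\otimes\omega\cong\pi$, then uniqueness of the Kirillov model gives
\[
\pi(g)(\omega\xi)=\omega(\det g)\cdot\omega\cdot\pi(g)\xi .
\]
Note that $\omega\xi_s=\omega(s/8)\xi_s$. For $p=5$, take the Hilbert symbol $\omega=(2,\cdot)_2$. As $\det W=1$, the matrix $W$ preserves the eigenspace spanned by $\xi_1$ and $\xi_7$. Since $U$ and $W$ generate $\SL_2(\Z)$, the first claim follows.

For $p=17$, the self-twists $(-2,\cdot)_2$ and $(3,\cdot)_2$ separate the four classes $s$, and each takes the same value at $\det W=2$ as at $3$. So $\pi(W)^{\pm1}$ maps $\xi_s$ to a multiple of $\xi_{3s}$. As $V=WUW^{-1}$, we get $\pi(V)^{-1}\xi_7=e(5/8)\xi_7$. Thus $\pi(\gamma)^{-1}\xi_7=\nu(\gamma)\xi_7$ for all $\gamma\in\Gamma_0(2)$.
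\end{proof}

\begin{proposition}\label{prop:five}
If $p=5$, then $F_1$ is the same for all admissible triples.
\end{proposition}

\begin{proof}
The abelianization of $\SL_2(\Z)$ has order $12$ and is generated by $U$. So $\Lambda$ is irreducible with determinant $1$. For $S=\mat0{-1}10$, the relation $S^2=(SU)^3=-1$ then forces $\Lambda(S)$ and $\Lambda(SU)$ to have traces $0$ and $1$. Together with the trace of $\Lambda(U)$, these determine $\Lambda$ up to conjugation. Hence, if $\mathbf F^*$ comes from a second triple, we may rescale $F_7^*$ so that $\mathbf F$ and $\mathbf F^*$ obey the same transformation law.

Now $F_1F_7^*-F_7F_1^*$ is a cusp form of weight $4$, level $5$ and character $\chi^2$. It vanishes, because $S_4(\Gamma_1(5))$ is spanned by $\eta(\tau)^4\eta(5\tau)^4$, which has trivial character. So $\mathbf F=h\mathbf F^*$ for a meromorphic function $h$ on $X_0(5)$.

The Wronskians of $\mathbf F$ and $\mathbf F^*$ are cusp forms of weight $6$, level $5$ and character $\chi^2$, with quotient $h^2$. They are nonzero because $\Lambda$ is irreducible on the dense subgroup $\Gamma_0(5)$. By the valence formula each has three zeros, including one at each of the two cusps. So $h^2$ has degree at most $1$, and $h$ is constant. The leading coefficients give $h=1$.
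\end{proof}

\begin{proposition}\label{prop:seventeen}
If $p=17$, then
\begin{equation}\label{eq:relation}
(2-2i)\,a_7+a_{15}+(1+i)\,a_{39}+a_{87}=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the space of modular forms of weight $2$ on $\Gamma_0(34)$ with multiplier $\chi(d)\nu(\gamma)$. It contains $F_7$. We prove~\eqref{eq:relation} for the coefficients of every element of $\mathcal M$.

The curve $X_0(34)$ has index $54$ and genus $3$, so a nonzero element of $\mathcal M$ has $9$ zeros. The parabolic generators at the four cusps are conjugate in $\Gamma_0(2)$ to $U$, $V$, $U^{17}$, $V^{17}$. The orders there are thus at least $\frac78,\frac58,\frac78,\frac58$, which leaves $6$ zeros. By Riemann--Roch, $\dim\mathcal M\le6+1-3=4$.

To construct a basis, put $\theta_k(\tau)=\sum_{j\equiv k\ (17)}\bigl(\frac{-4}j\bigr)q^{j^2/136}$. Then $\theta_{-k}=-\theta_k$, and for odd $k$ with $0<k<17$ we have
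\begin{equation}\label{eq:theta}
\theta_k=\Bigl(\frac{-4}k\Bigr)q^{k^2/136}\Bigl(1-q^{(17-k)/2}-q^{(17+k)/2}+O(q^{19})\Bigr).
\end{equation}
For integers $v_1,v_2,v_3$ such that $17$ divides $N=2+4(v_1^2+v_2^2+v_3^2)$, put
\[
\Theta_{v_1,v_2,v_3}=\sum_{k\in\F_{17}^*/\pm1}\chi(k)\,\theta_k(\tau)\,\theta_{kv_1}(2\tau)\,\theta_{kv_2}(2\tau)\,\theta_{kv_3}(2\tau).
\]

We check that this lies in $\mathcal M$. Jacobi's function $\vartheta(\tau,x)=\sum_j\bigl(\frac{-4}j\bigr)q^{j^2/8}e(jx/2)$ is a holomorphic Jacobi form of weight and index $\frac12$, with the multiplier of $\eta^3$; see~\cite{GSZ}. So $\Phi(\tau,x)=\vartheta(\tau,2x)\prod_j\vartheta(2\tau,4v_jx)$ has weight $2$, index $N$ and multiplier $\nu$ on $\Gamma_0(2)$. Put $\Phi_k(\tau)=e(Nk^2\tau/17^2)\,\Phi(\tau,k\tau/17)$. Completing squares gives
\[
\Phi_k(17\tau)=\theta_{4k}(\tau)\prod_j\theta_{4kv_j}(2\tau).
\]
For $\gamma=\mat{d'}bcd\in\Gamma_0(34)$, let $\gamma'=\mat{d'}{17b}{c/17}d$, so that $17\gamma\tau=\gamma'(17\tau)$. The transformation law of $\Phi$ gives
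\[
\Phi_k|\gamma'=\nu(\gamma')\,e(Nk^2d'b/17)\,\Phi_{d'k}=\nu(\gamma)\,\Phi_{d'k},
\]
because $17\mid N$ and $\gamma'\equiv\gamma\pmod{16}$. Summing against $\chi(k)$ proves the claim.

We now multiply out~\eqref{eq:theta} modulo $q^{11}$, listing the summands in the order $k=3^0,3^1,\dots,3^7$:
{\small
\begin{align*}
q^{-7/8}\Theta_{1,3,10}\equiv{}&-(1-q^8-q^9-q^{10})+i(q^3-q^7-q^{10})-(q^2-q^6-q^{10})\\
&+i(q^6-q^8-q^{10})-(q^5-q^7-q^9)+i(q^3-q^5-q^9)\\
&+(q^6-q^7-q^8+q^9)-i(q^3-q^6-q^9),\\
q^{-7/8}\Theta_{1,5,13}\equiv{}&(q^2-q^6-q^{10})-i(q^3-q^5-q^{10})-(q^6-q^8-q^{10})\\
&-i(q^2-q^7-q^8)-(q^3-q^5-q^7+q^9)-i(q-q^7-q^9)\\
&-(q^6-q^7-q^8+q^9)-i(q^5-q^8-q^9),\\
q^{-7/8}\Theta_{5,10,11}\equiv{}&-(q^2-q^8-q^{10})-i(q^5-q^7-q^9)+(q^2-q^6-q^8)\\
&+i(q^4-q^6-q^9)+(q^3-q^5-q^9)-i(q^3-q^7-q^9)\\
&+(q^2-q^3)+i(q^7-q^9-q^{10}),\\
q^{-7/8}\Theta_{5,9,15}\equiv{}&-(q^4-q^6)-i(q^5-q^7)-(q^4-2q^8-q^{10})\\
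&+i(1-q^5)+(q^5-2q^7+q^9)-i(q^3-2q^9)\\
&-(q^4-q^5-q^8+q^9)+i(q^3-q^6-q^7+q^{10}).
\end{align*}}
The coefficients of $q^{k/8}$ that we need are as follows.
\[
\begin{array}{l|ccccc}
k&7&15&23&39&87\\\hline
\Theta_{1,3,10}&-1&0&-1&0&2-2i\\
\Theta_{1,5,13}&0&-i&1-i&0&i\\
\Theta_{5,10,11}&0&0&1&i&1-i\\
\Theta_{5,9,15}&i&0&0&-3&1+i
\end{array}
\]
The first four columns have determinant $-4i$, so these series form a basis of $\mathcal M$. Each row satisfies~\eqref{eq:relation}.
\end{proof}

\section{The case of even index}

Here we adapt an argument that Reynolds~\cite{Reynolds} used for congruent number curves. By the theorems of Wiles, Ribet~\cite{Ribet}, and Darmon and Merel~\cite{DM}, every solution of $x_1^l+2^jx_2^l+x_3^l=0$ with $j\ge0$ and nonzero pairwise coprime terms has $j=1$ and $|x_1x_2x_3|=1$. For $l=3$ this goes back to Euler and Legendre; see the introduction of~\cite{Ribet}.

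\begin{proposition}\label{prop:even}
Let $R\in E_D(\Q)$ be non-torsion. If $D=-17$, assume that $a_R\in\{1,D\}$. Then $B_{2R}$ is not an $l$-th power for any odd prime $l$.
\end{proposition}

\begin{proof}
If $a\notin\{1,D\}$, then $D=-2$, and~\eqref{eq:descent} reads $w^2=2B^4-z^4$ or $w^2=2z^4-B^4$. Reduction modulo $4$ shows that $z,w,B$ are odd, so $\ord_2B_{2R}=1$.

Otherwise we may assume $a=1$, adding $T$ to $R$ if necessary. Suppose that $B_{2R}$ is an $l$-th power. By Proposition~\ref{prop:multiples}, the odd parts of $z,w,B$ are $l$-th powers. The factors in $(w-z^2)(w+z^2)=DB^4$ share no odd prime, and $D$ has at most one odd prime divisor. So for one choice of sign, the odd part of $w\pm z^2$ is also an $l$-th power. By the result just quoted, the pairwise coprime integers $w$, $z^2$, $w\pm z^2$ have absolute values $1,1,2$ in some order. This forces $z=B=1$, $w=2$ and $B_{2R}=2$, a contradiction.
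\end{proof}

\section{Explicit examples}

The nine sequences are listed in Table~\ref{tab:results}. We give only $x(P)$, since the sign of $P$ does not affect $B_m$. Proposition~\ref{prop:even} applies to every nonzero multiple of each of these points, and so settles all even indices. From now on we suppose that $m$ is odd and that $B_m$ is an $l$-th power.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c|c|c}
case&$D$&$x(P)$&range in~\cite{DvL}&range proved here\\\hline
(i)&$125$&$121/4$&$l>2$&$l>2$\\
(ii)&$125$&$500/121$&$l>5$, $l\ne11$&$l>5$\\
(iii)&$-17$&$-153/49$&$l>17$&$l>3$, $l\ne17$\\
(iv)&$3$&$1/4$&$l>2$&$l>2$\\
(v)&$3$&$27/121$&$l>17$&$l>3$\\
(vi)&$-2$&$9/4$&$l>2$&$l>2$\\
(vii)&$-2$&$-1/169$&$l>2$&$l>2$\\
(viii)&$-2$&$4651250/1803649$&$l>5$, $l\ne79$&$l>3$\\
(ix)&$-2$&$-8/9$&$l>3$&$l>3$
\end{tabular}
\medskip
\caption{Primes $l$ for which no $B_m$ is an $l$-th power}
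\label{tab:results}
\end{table}

\subsection{The sequences for $D=125$}

In case (i) we have $B_1=2$. So $\ord_2B_m=1$ by Proposition~\ref{prop:multiples}, a contradiction.

In case (ii), let $l>5$. We have $(a_P,z_P,B_P)=(125,2,11)$. For $R=mP$, Proposition~\ref{prop:multiples} gives $w^2=125z^4+B^4$ with $\ord_2z=1$ and $11\mid B$. The coprime positive integers $(w\pm B^2)/2$ have product $500(z/2)^4$. So $\pm B^2$ equals $125z_1^4-4z_2^4$ or $500z_1^4-z_2^4$, with $z_1,z_2$ odd. These expressions are $1$ and $3$ modulo $8$ respectively, whence
\[
(2z_2^2)^2-125z_1^4=-B^2.
\]
Thus $(125,z_1,2z_2^2)$ is admissible. The prime $11$ splits in $\Q(\sqrt5)$, and this triple has $t_{11}=12$.

The triple $(5,1,2)$ is admissible too, as $2^2-5=-1$. Taking $\sqrt5\equiv4$, its curve reduces modulo $11$ to $Y^2=X(X+1)(X+3)$, which has $8$ points. So this triple has $t_{11}=4$.

By Proposition~\ref{prop:five}, the two newforms have the same coefficient $a_{121}=a_{11}^2-11\varepsilon(11)$. Theorem~\ref{thm:modular} now gives $l\mid12^2-4^2=2^7$, which is impossible. We obtain the following.

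\begin{theorem}\label{thm:125}
Let $l$ be prime. No term of the sequence generated by $P\in E_{125}(\Q)$ is an $l$-th power if
\begin{itemize}
\item $P=\left(\frac{121}4,\pm\frac{1419}8\right)$ and $l>2$; or
\item $P=\left(\frac{500}{121},\pm\frac{32250}{1331}\right)$ and $l>5$.
\end{itemize}
\end{theorem}

\subsection{The sequence for $D=-17$}

Let $l>3$ with $l\ne17$. In case (iii) we have $(a_P,z_P,B_P)=(-17,3,7)$. For $R=mP$, Proposition~\ref{prop:multiples} gives $w^2+17z^4=B^4$ with $z,B$ odd, $3\mid z$ and $7\mid B$. The coprime positive odd integers $B^2\pm w$ have product $17z^4$, so both are $1$ modulo $16$. Hence $8\mid w$, and $(-17,z,w)$ is admissible.

The primes $3$ and $7$ split in $\Q(\sqrt{-17})$. As $3\mid z$, the curve $E$ reduces above $3$ to $Y^2=X^3\pm X$, so $t_3=0$. As $7\mid B$, we have $t_7=8$. By Theorem~\ref{thm:modular}, $\lambda$ divides $a_3$ but not $a_7$. However, \eqref{eq:relation} says that
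\[
(2-2i)\,a_7=-a_3\bigl(a_5+(1+i)\,a_{13}+a_{29}\bigr).
\]
This contradiction proves the second theorem.

\begin{theorem}\label{thm:17}
Let $l>3$ be a prime other than $17$. No term of the sequence generated by $\left(-\frac{153}{49},\pm\frac{1632}{343}\right)\in E_{-17}(\Q)$ is an $l$-th power.
\end{theorem}

\subsection{Further examples}\label{sec:further}

In cases (iv) and (vi) we have $B_1=2$, and the argument for case (i) applies.

In cases (v), (vii) and (viii), the point $\pm P$ equals $3(3,6)$, $3(-1,1)$ and $5(2,2)$ respectively. In case (ix) we have $B_1=3$, so $3\mid m$ by~\eqref{eq:val}. Hence $mP=kR$, with $k=5$ in case (viii) and $k=3$ otherwise, where $R$ is an odd multiple of $(3,6)$, $(-1,1)$, $(2,2)$ or $P$ respectively. We use the notation~\eqref{eq:descent} for $R$. By Proposition~\ref{prop:multiples}, $B$ is odd, $z$ is odd except in case (ix), and $3\mid B$ in case (ix).

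The division polynomials of $E_D$ are $\psi_3=3x^4+6Dx^2-D^2$ and
\[
\psi_5=(5x^4+2Dx^2+D^2)(x^8+12Dx^6-26D^2x^4-52D^3x^2+D^4).
\]
Since $x(R)^2/D=u/v$, we put
\[
\Psi_3=3u^2+6uv-v^2=3w^4-4v^2,\qquad\Psi_5=5u^2+2uv+v^2.
\]
A prime $r\nmid2k$ divides at most one of $B$ and $\Psi_k$. Modulo $r$, the polynomial $\psi_k$ is separable and coprime to the numerator of the multiplication-by-$k$ map on $x$. So if $r$ divides $B$ or $\Psi_k$, it does so to the same power as it divides $B_{kR}=B_m$. Thus $l$ divides $\ord_rB$ and $\ord_r\Psi_k$.

In case (vii) we have $3\nmid v$, because $-1$ is not a square modulo $3$. So $B$ and $\Psi_3=3w^4-16B^8$ are prime to $6$. If $l=3$, both are cubes, and then $\Psi_3\equiv2$ or $5\pmod9$ is a contradiction. We may therefore assume $l\ge5$ in all four cases.

We use Frey curves of signature $(l,l,2)$, as in~\cite{BS}. Let $E'/\Q$ be the curve $Y^2=X^3+\alpha X^2+\beta X$, of discriminant $\Delta=16\beta^2(\alpha^2-4\beta)$, given by the following table.
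\[
\begin{array}{c|c|c|c|c|c|c|c}
\text{case}&a&\alpha&\beta&\alpha^2-4\beta&\ord_2\Delta&\text{type at }2&N_0\\\hline
\text{(v)}&3&-3w^2&3v^2&3\Psi_3&6&\mathrm{III}&288\\
\text{(vii)}&-1&-3w^2&3v^2&3\Psi_3&8&\mathrm I_j^*,\ j\ge1&72\\
\text{(viii)}&2&5u+v&-v^2&5\Psi_5&4&\mathrm{IV}&20\\
\text{(ix)}&-2&w^2&v^2/3&\Psi_3/3&4&\mathrm{IV}&12
\end{array}
\]
The types at $2$ follow from Tate's algorithm \cite[IV.9]{Silverman}.
\begin{itemize}
\item In case (v), $(\alpha,\beta)\equiv(0,3)\pmod4$; substitute $X+1$ for $X$.
\item In case (vii), $\alpha\equiv1\pmod4$ and $\ord_2\beta=2$; substitute $Y+X$ for $Y$.
\item In cases (viii) and (ix), $(\alpha,\beta)\equiv(1,3)\pmod4$; substitute $(X+1,Y+1)$ for $(X,Y)$.
\end{itemize}
In cases (v) and (vii) we have $3\mid\alpha$ and $\ord_3\beta=1$, so the type at $3$ is $\mathrm{III}$. Apart from this, $\alpha$ and $\beta$ share no odd prime, so $E'$ is semistable at the odd primes. (In case (viii), $5\nmid v$ because $2$ is not a square modulo $5$.) By Ogg's formula, the part of the conductor supported on $2k$ divides $N_0$.

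For type $\mathrm{III}$ at $3$, inertia acts on $E'[l]$ through a cyclic group of order $4$. For type $\mathrm{IV}$ at $2$, it acts through one of order $3$. In both situations Frobenius inverts this group and so interchanges its two eigenlines. Hence $E'[l]$ is irreducible.

Modularity and Ribet's level lowering now give a newform $g$ of weight $2$, trivial character and level dividing $N_0$. If $g$ is rational, then $a_r(g)\equiv\pm(r+1)\pmod l$ for every prime $r\nmid2k$ dividing $B\Psi_k$, including $r=l$ by Kraus and Oesterl\'e; see~\cite[Section 3]{Reynolds}. We finish with the tables in~\cite{Cremona}.
\begin{itemize}
\item Case (v): $11\mid B_1$, so $11\mid B\Psi_3$. The newforms of level dividing $288$ are rational and have $a_{11}\in\{0,\pm4\}$. So $l$ divides $8$, $12$ or $16$.
\item Case (vii): $13\mid B_1$, so $13\mid B\Psi_3$. The three newforms of level dividing $72$ are rational and have $a_{13}=\pm2$. So $l$ divides $12$ or $16$.
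\item Case (viii): modulo $17$, the point $(2,2)$ has order $5$, and its nonzero multiples have $x=\pm2$. These are roots of $5x^4-4x^2+4$, so $17\mid B\Psi_5$. The only newform of level dividing $20$ has $a_{17}=-6$. So $l$ divides $12$ or $24$.
\item Case (ix): there is no newform of level dividing $12$.
\end{itemize}
Each case is impossible for $l\ge5$. This completes the proof of the last column of Table~\ref{tab:results}.

\subsection{Remaining exponents}

We have not treated $l=2$. Nor have we treated $l=3$ in cases (ii), (iii), (v), (viii) and (ix), $l=5$ in case (ii), or $l=17$ in case (iii). All of these also lie outside the ranges of~\cite{DvL}.

\subsection{Relation to other approaches}

Using a known prime divisor of $B_m$ to rule out newforms is an idea taken from~\cite{Reynolds,DvL}. Dahmen and van Langen point out that Reynolds' Frey curves over $\Q$, built from $2$- and $3$-division polynomials, apply to all cases except (ii), (iii) and (viii). Subsection~\ref{sec:further} follows that suggestion with different curves, and the quartic factor of $\psi_5$ extends it to case (viii).

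Deducing irreducibility from one decomposition group is a known device; see for instance \cite[Proposition 1]{Ribet}, which follows Diamond and Kramer. Local types also appear in the image of inertia argument~\cite{BS,BCDDF}, where they discard newforms that have already been computed. In Propositions~\ref{prop:five} and~\ref{prop:seventeen}, the local type takes the place of that computation.

\end{document}
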